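\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\M}{\mathcal{M}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}_2}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Tor}{Tor}
\numberwithin{equation}{section}
\title[Stable range for the mapping class group]
{The stable range for the homology of the mapping class group of a nonorientable surface}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
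Let $N_{g,n}$ be a nonorientable surface of genus $g$ with $n\ge1$ boundary components. The relative homology $H_k(\M(N_{g+1,n}),\M(N_{g,n});\Z)$ of the mapping class groups vanishes for $g>3k$. We prove that it has order two for $g=3k$ and every $k\ge1$, so this stable range is optimal in every degree. We also prove that after inverting $2$ it vanishes in the larger range $2g\ge5k+2$.
\end{abstract}
\maketitle

\section{Introduction}
All surfaces in this paper are compact and have nonempty boundary. The {\it mapping class group} $\M(F)$ of a surface $F$ consists of the isotopy classes of homeomorphisms which fix $\partial F$ pointwise. We write $S_{h,n}$ and $N_{g,n}$ for the connected orientable and nonorientable surfaces with $n$ boundary components, of genus $h$ and $g$ respectively. Gluing a M\"obius band to an interval of the boundary turns $N_{g,n}$ into $N_{g+1,n}$. The groups
\[\R_k(g,n)=H_k(\M(N_{g+1,n}),\M(N_{g,n});\Z)\]
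measure how far the induced map on homology is from being an isomorphism.

Harer \cite{Har} discovered that the homology of $\M(S_{h,n})$ in a fixed degree is independent of $h$ for large $h$. His range was improved by Ivanov \cite{Iv}, Boldsen \cite{Bo} and Randal-Williams \cite{RW1}. The optimal range is known by the work of Galatius, Kupers and Randal-Williams \cite{GKRW}, and its optimality is detected by rational relations between the Miller--Morita--Mumford classes. For nonorientable surfaces, the first homology group was computed by Korkmaz \cite{Ko} and Stukow \cite{St}. Wahl \cite{W1} proved stability in degrees up to roughly $g/4$, and Randal-Williams \cite{RW1} extended it to roughly $g/3$; see \cite{RWW} for twisted coefficients. To our knowledge it has remained open whether the slope $1/3$ is optimal, and no larger slope has been obtained, even rationally. The computations of $H_1$ show that $\R_k(3k,1)\neq0$ for $k=1,2$, but say nothing about larger $k$.

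We show that $\R_k(3k,n)\cong\Z/2$ for all $k\ge1$, while $\R_k(g,n)=0$ for $g>3k$. This determines the integral stable range. We also show that the slope improves to $2/5$ once $2$ is inverted. So, in contrast with the orientable case, optimality cannot be detected rationally.

The proof has a parallel in the presentation of Paris and Szepietowski \cite{PS}, which we use for the base cases. They build $\M(N_{g,1})$ from the mapping class group of an orientable subsurface of maximal genus, by adding crosscap transpositions and relations which, apart from commutations, live in small genus. Their tools are a complex of curve systems with connected nonorientable complement, and Birman exact sequences for the stabilisers. We obtain an analogous description in all homological degrees. The chains on the groups $\M(N_{g,1})$ form a module over the chains on the groups $\M(S_{h,1})$, and we prove that this module needs generators of degree $d$ only in genus $g\le2d+2$ (Corollary \ref{tor}). Consequently a periodic family of classes coming from the orientable subsurface can be detected by a computation in bounded genus. The computation comes down to the fact that a Dehn twist is nonzero in $H_1(\M(N_{6,1});\F)$.

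Several ideas are borrowed. The complex of one-sided arcs is due to Wahl \cite{W1}, and the relative spectral sequence is that of \cite{RW1,W2}. Splitting complexes, their relation to the bar construction, and the periodic family for orientable surfaces are from \cite{GKRW}. Our connectivity argument for splitting complexes adapts one of Looijenga \cite{Lo}. Detecting periodic classes by a map to a small algebra is in the spirit of \cite{RW2}.

The main results are Theorems \ref{mainA} and \ref{mainB} in Section \ref{sec_ranges}. The facts about small genus are collected in Section \ref{sec_base}, and complexes of arcs and curves are studied in Section \ref{sec_arcs}. Theorem \ref{mainA} is proved in Section \ref{sec_mainA}, together with the upper bound in Theorem \ref{mainB}. The lower bound takes up Sections \ref{sec_split}, \ref{sec_alg} and \ref{sec_mainB}.

\section{Preliminaries}
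\subsection{Complexes.}
For a chain complex $C$ let $\nu(C)$ be the least degree in which it has nonzero homology. For a simplicial complex $X$ let $C(X)$ be the augmented integral chain complex, in which a simplex $\sigma$ has degree $|\sigma|$, its number of vertices. Put $\nu(X)=\nu(C(X))$. Then $\nu(X)\ge0$ always, $\nu(X)\ge d$ if $X$ is $(d-2)$-connected, and $\nu(X*Y)\ge\nu(X)+\nu(Y)$.

Suppose that some nonempty simplices of $X$ are called {\it bad}, and that the union of two bad faces of a simplex is bad. Let $Y$ consist of the simplices with no bad face. For a bad $\sigma$, let $L_\sigma$ consist of the simplices $\tau$ of its link such that $\sigma$ is the largest bad face of $\sigma\cup\tau$. The next lemma is a homological form of a standard argument (cf. \cite[Section 2]{HV}).
\begin{lemma}\label{bad}
Let $a$ be a real number.
\begin{itemize}
\item[(1)] If $\nu(Y)\ge a$ and $\nu(L_\sigma)\ge a-|\sigma|$ for all bad $\sigma$, then $\nu(X)\ge a$.
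\item[(2)] If $\nu(X)\ge a$ and $\nu(L_\sigma)\ge a-|\sigma|+1$ for all bad $\sigma$, then $\nu(Y)\ge a$.
\end{itemize}
\end{lemma}
\begin{proof}
Filter $C(X)/C(Y)$ by the size of the largest bad face. The quotients are sums of the complexes $C(L_\sigma)$ shifted up by $|\sigma|$.
\end{proof}

We also use Hatcher's {\it surgery flow} \cite{Hat,HV}. Let $X$ be a complex of systems of disjoint arcs, and fix an oriented arc $\alpha$. Suppose that whenever a simplex in minimal position crosses $\alpha$, the arc through the first crossing determines a vertex which spans a simplex with the given one and has fewer crossings with $\alpha$ than that arc. Then $X$ deformation retracts onto the subcomplex of arcs not crossing $\alpha$.

\subsection{Cutting surfaces.}
The {\it rank} $\rk F$ is the rank of the intersection form on $H_1(F;\F)$. Thus $\rk N_{g,n}=g$ and $\rk S_{h,n}=2h$. We let $h(F)$ be the largest genus of an orientable subsurface, so that $h(S_{h,n})=h$ and $h(N_{g,n})=\lfloor(g-1)/2\rfloor$.

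A {\it system} $\sigma$ on a connected surface $F$ is a finite set of isotopy classes of arcs and two-sided simple closed curves which can be realised disjointly, except at the endpoints. Isotopies fix the endpoints, which lie on $\partial F$. Cutting along $\sigma$ gives a surface $F_\sigma$, and $\sigma$ is {\it nonseparating} if $F_\sigma$ is connected. As usual, we identify nonseparating systems containing $\sigma$ with nonseparating systems on $F_\sigma$.
\begin{lemma}\label{rank}
Suppose that the classes of the members of $\sigma$ span a subspace of dimension $\rho$ in $H_1(F,\partial F;\F)$.
\begin{itemize}
\item[(1)] $F_\sigma$ has $|\sigma|-\rho+1$ components, and $\rk F_\sigma\ge\rk F-2\rho$.
\item[(2)] If some arc of $\sigma$ joins different boundary components, then $\rk F_\sigma\ge\rk F-2\rho+2$.
\item[(3)] Otherwise $\rk F_\sigma=\rk F-2\rho+\rho'$, where $\rho'$ is the rank of the mod $2$ intersection matrix of $\sigma$, the arcs being closed up along $\partial F$.
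\item[(4)] $F_\sigma$ is orientable if and only if the dual of $w_1(F)$ lies in the span of $\sigma$.
\end{itemize}
\end{lemma}
\begin{proof}
Linear relations between the members of $\sigma$ correspond to unions of components of $F_\sigma$, up to complement. This gives the number of components. The map $H_1(F_\sigma;\F)\to H_1(F;\F)$ preserves intersection numbers, and its image is the annihilator of $\sigma$. The rest is linear algebra. In (2) the annihilator misses a boundary class, which lies in the radical.
\end{proof}

\subsection{Conjugation.}
Relative homology always means the homology of a mapping cone. If $u$ centralises a subgroup $G$ of $G'$ and $y\in H_{k-1}(G)$, then $y\times u\in H_k(G')$ denotes the image of the cross product under $G\times\Z\to G'$. The following observation is standard in stability proofs (cf. \cite{RW1,W2}).
\begin{lemma}\label{conj}
Let $F\subset F_i\subset F'$ for $i=1,2$. Suppose that $u\in\M(F')$ is the identity on $F$ and maps $F_1$ onto $F_2$. Then the map
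\[H_k(\M(F_1),\M(F))\to H_k(\M(F'),\M(F_2))\]
takes $z$ to the image of $\pm\,\partial z\times u$. The same holds for twisted coefficients which are natural with respect to these inclusions and to $u$.
\end{lemma}
\begin{proof}
Represent $z$ by a chain $z_1$ of $\M(F_1)$ whose boundary is a cycle $y$ of $\M(F)$. The action of $u$ on the chains of $\M(F')$ is homotopic to the identity, by a homotopy taking $y$ to $\pm y\times u$. So $z_1$ is homologous to $u(z_1)\pm y\times u$, and $u(z_1)$ is a chain of $\M(F_2)$ with boundary $y$.
\end{proof}

\section{Stable ranges}\label{sec_ranges}
\subsection{Orientable surfaces.}
We need the following known facts about $\Gamma_h=\M(S_{h,1})$. Recall that the Miller--Morita--Mumford classes $\kappa_i\in H^{2i}(\Gamma_h;\Q)$ pull back to $\kappa_i\otimes1+1\otimes\kappa_i$ under the boundary sum $\Gamma_h\times\Gamma_{h'}\to\Gamma_{h+h'}$.
\begin{theorem}\label{known}\
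\begin{itemize}
\item[(1)] $H_d(\Gamma_h,\Gamma_{h-1};\Z)=0$ for $3d<2h$.
\item[(2)] $H_1(\Gamma_2;\Z)\cong\Z/10$ is generated by any nonseparating Dehn twist. The group $H_2(\Gamma_3,\Gamma_2;\Z)$ is infinite cyclic, and the boundary of a generator $\mu$ generates $H_1(\Gamma_2;\Z)$.
\item[(3)] $H_2(\Gamma_3;\Q)$ is spanned by a class $\lambda$ with $\kappa_1(\lambda)\ne0$.
\item[(4)] $5\kappa_1^2=72\kappa_2$ in $H^4(\Gamma_5;\Q)$.\hfill$\Box$
\end{itemize}
\end{theorem}
For (1)--(3) see \cite[Theorem B and Section 3]{GKRW}, and for (4) see \cite{Fa}. Note that $\lambda$ spans $H_2(\Gamma_3,\Gamma_2;\Q)$. On the product $\lambda^2\in H_4(\Gamma_6;\Q)$ the class $5\kappa_1^2-72\kappa_2$ takes the value $10\kappa_1(\lambda)^2$. By (4) it follows that
\begin{equation}\label{lambda2}
\lambda^2\neq0\quad\textrm{in }H_4(\Gamma_6,\Gamma_5;\Q).
\end{equation}

\subsection{Main theorems.}
\begin{theorem}\label{mainA}
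Let $g,n\ge1$ and $k\ge0$.
\begin{itemize}
\item[(1)] $\R_k(g,n)=0$ for $g\ge3k+1$.
\item[(2)] $\R_k(g,n)\otimes\Z[\frac12]=0$ for $2g\ge5k+2$.
\end{itemize}
\end{theorem}
Part (1) is essentially the theorem of Randal-Williams \cite{RW1}. We reprove it because we need the precise constant and the details of the argument.
\begin{theorem}\label{mainB}
For all $k,n\ge1$ we have $\R_k(3k,n)\cong\Z/2$.
\end{theorem}
\begin{rem}
Theorem \ref{mainB} implies that for every $k\ge1$ the map $\M(N_{3k,n})\to\M(N_{3k+1,n})$ fails to be surjective on $H_k$ or fails to be injective on $H_{k-1}$. We do not decide which of the two happens for a given $k$, and we do not claim that the range in Theorem \ref{mainA}(2) is optimal.
\end{rem}

\section{The base cases}\label{sec_base}
By \cite[Theorem 3.5]{PS}, for $g\ge4$ the group $\M(N_{g,1})$ is generated by Dehn twists $a_1,\dots,a_{g-1},b$ and crosscap transpositions $u_1,\dots,u_{g-1}$. Here $a_i$ and $u_i$ are supported in the one-holed Klein bottle containing the crosscaps $i$ and $i+1$. When that presentation is abelianised, the $a_i$ become one class $a$ and the $u_i$ one class $u$. For $4\le g\le6$ the relations reduce to $2a=2u=2b=0$, together with $b=a$ if $g\ge5$. This agrees with \cite{St}.
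\begin{lemma}\label{base}\
\begin{itemize}
\item[(1)] $\R_1(3,1)$ has order at most $2$.
\item[(2)] A Dehn twist about a curve with connected nonorientable complement is nonzero in $H_1(\M(N_{6,1});\F)$.
\item[(3)] The map $H_1(\M(N_{4,1}))\to H_1(\M(N_{6,1}))$ induced by boundary sum with $S_{1,1}$ is onto.
\end{itemize}
\end{lemma}
\begin{proof}
The group in (1) is generated by $b$. The twist in (2) is conjugate to $a_1^{\pm1}$. The image of $\M(N_{4,1})$ in (3) contains conjugates of $a_1$ and $u_1$.
\end{proof}

\section{Arc and curve complexes}\label{sec_arcs}
\subsection{Marked surfaces.}
A {\it marking} of a connected surface $F$ consists of finitely many points of $\partial F$, a local orientation of $F$ at each of them, and a connected graph with these points as vertices. The graph has at least one edge and may have loops. A path between marked points is {\it even} if it transports one local orientation to the other, and {\it odd} otherwise. It is {\it admissible} if it is odd and its endpoints are joined by an edge of the graph. Let $\G(F)$ be the complex of nonseparating systems of admissible arcs. We write $\G(F;p)$ if the graph is a single loop at $p$, and $\G(F;x,y)$ if it is a single edge from $x$ to $y\neq x$.

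Cutting along arcs splits marked points into several copies. Two copies, possibly equal, are joined by an edge if the original points are.
\begin{lemma}\label{path}
Let $\sigma$ be a nonseparating system of arcs, each with at least one marked endpoint. If $F$ has an admissible path, then so has $F_\sigma$.
\end{lemma}
\begin{proof}
This is clear if $F$ is orientable or $F_\sigma$ is not. Otherwise an orientation of $F_\sigma$ fails to extend across some arc of $\sigma$. Consider the two copies of a marked endpoint of this arc which lie on its two sides. Exactly one of their local orientations agrees with that of $F_\sigma$. So one of these copies is the endpoint of an admissible path.
\end{proof}
We use the following form of a theorem of Harer \cite{Har}; see also \cite[Section 4]{W2}.
\begin{theorem}\label{harer}
Let $\Delta_0,\Delta_1$ be disjoint nonempty finite subsets of $\partial S_{h,n}$. The complex of nonseparating systems of arcs from $\Delta_0$ to $\Delta_1$ is $(2h-2)$-connected.\hfill$\Box$
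\end{theorem}
A {\it segment} is an interval of $\partial F$ which joins two distinct marked points and contains no other.
\begin{prop}\label{marked}
Suppose that $F$ has an admissible path and that one of the following holds.
\begin{itemize}
\item[(O)] $F$ is orientable.
\item[(L)] The graph has a loop.
\item[(S)] The endpoints of some even segment are joined by an edge.
\end{itemize}
Then $\nu(\G(F))\ge\frac12\rk F$.
\end{prop}
\begin{proof}
We use induction on $\dim H_1(F;\F)$, and put $g=\rk F$. Choose one edge of the graph which by itself satisfies the hypotheses, and add the other edges one at a time, keeping the graph connected. At each step call a simplex bad if all its arcs belong to the new edge. Then $L_\sigma=\G(F_\sigma)$, taken for the previous marking. The hypotheses pass to $F_\sigma$ by Lemma \ref{path}, so $\nu(L_\sigma)\ge g/2-|\sigma|$. By Lemma \ref{bad}(1) it remains to treat a graph with one edge. In case (O) we apply Theorem \ref{harer}, so assume that $F$ is nonorientable.

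{\bf Case (L).} This is Wahl's complex \cite{W1}. Let $X$ be the complex of all systems of one-sided loops at $p$, and fix a vertex $\alpha$. Cutting a loop at the first crossing on $\alpha$ and dragging the two halves along $\alpha$ to $p$ gives two loops, exactly one of which is one-sided. By the surgery flow, $X$ retracts onto the star of $\alpha$ and is contractible.

Call $\sigma$ bad if each of its arcs has different components of $F_\sigma$ on its two sides. Then $Y=\G(F;p)$, and $L_\sigma$ is the join of the complexes $\G(F_i)$ over the components $F_i$ of $F_\sigma$. Each $F_i$ satisfies (L) and has an admissible path in its boundary. It has smaller first homology than $F$, because a one-sided loop does not separate. Since $\rho\le|\sigma|-1$ in Lemma \ref{rank}, we get $\nu(L_\sigma)\ge g/2-|\sigma|+1$, and Lemma \ref{bad}(2) applies.

{\bf Case (S).} Collapse the even segment to a point $p$. Admissible arcs become one-sided loops at $p$. The ends of a system of loops are linearly ordered at $p$, and each loop spans an interval from its left end to its right end. Our complex is the subcomplex of $\G(F;p)$ where all left ends precede all right ends, that is, where the intervals pairwise intersect.

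Call a simplex $\sigma$ of $\G(F;p)$ bad if each of its intervals is disjoint from another one. Let $\Delta_0$ be the set of copies of $p$ in $F_\sigma$ before the first right end, and $\Delta_1$ the set of copies after the last left end. These sets are disjoint, and $L_\sigma=\G(F_\sigma)$ for the complete bipartite graph on $\Delta_0,\Delta_1$. The boundary circle through $p$ becomes an even segment, so (S) holds. One side of the loop with the first right end is an odd path between points of $\Delta_0$, so one of these points is the endpoint of an admissible path. Two loops with disjoint intervals have intersection number zero, so $\rho'\ge2$ in Lemma \ref{rank}(3). Hence $\nu(L_\sigma)\ge g/2-|\sigma|+1$. We conclude by case (L) and Lemma \ref{bad}(2).
\end{proof}

\begin{prop}\label{xy}
Suppose that there is an odd path from $x$ to $y$. Then $\nu(\G(F;x,y))\ge\frac12(\rk F-1)$. If $x$ and $y$ lie on different boundary components, then $\nu(\G(F;x,y))\ge\frac12\rk F$.
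\end{prop}
\begin{proof}
Put $g=\rk F$. For disjoint nonempty finite sets $\Delta_0,\Delta_1\subset\partial F$ let $\B(F)$ be the complex of nonseparating systems of arcs from $\Delta_0$ to $\Delta_1$, of either parity. We claim that $\nu(\B(F))\ge g/2$ in two situations.

First suppose that a segment joins $\Delta_0$ to $\Delta_1$. Choose local orientations making it even, and call a simplex bad if all its arcs are even. The claim follows from Proposition \ref{marked}(S) and Lemmas \ref{path} and \ref{bad}(1).

Next suppose that $\Delta_0=\{x\}$ and $\Delta_1=\{y\}$ lie on different boundary components. The complex of all systems of arcs from $x$ to $y$ is contractible by the surgery flow towards $x$, in which we keep the half ending at $y$. Define bad simplices as in case (L) above. The first situation applies to each component of $F_\sigma$, and the same count proves the claim.

Now take $\Delta_0=\{x\}$ and $\Delta_1=\{y\}$ with the given local orientations, and call a simplex of $\B(F)$ bad if all its arcs are even. Their sides are even segments of $F_\sigma$, so $L_\sigma=\G(F_\sigma)$ has $\nu(L_\sigma)\ge\frac12\rk F_\sigma$. If $x,y$ lie on different components, this is at least $g/2-|\sigma|+1$. If they lie on one component, we may assume that the segments between them are odd, as otherwise (S) holds for $F$. Then even arcs close up to one-sided curves, so $\rho'\ge1$ and $\nu(L_\sigma)\ge(g-1)/2-|\sigma|+1$. In both cases Lemma \ref{bad}(2) finishes the proof.
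\end{proof}

\subsection{Two-sided curves.}
Let $\C(F)$ be the complex of nonseparating systems of two-sided curves.
\begin{prop}\label{curves}
$\nu(\C(F))\ge\frac12(\rk F-1)$.
\end{prop}
\begin{proof}
Put $a=\frac12(\rk F-1)$. Mark two points $x,y$ joined by an odd segment, so that admissible arcs close up to two-sided curves. Let $\X(F)$ be the complex of nonseparating systems of admissible arcs and two-sided curves. Proposition \ref{xy} and Lemma \ref{bad}(1), with systems of curves as bad simplices, give $\nu(\X(F))\ge a$.

The arcs of a system are ordered at $x$ and at $y$, starting from the segment. Let $\X'(F)$ be the subcomplex where the two orders agree. Call a system of arcs $\sigma$ bad if its first arc at $x$ is not its first arc at $y$. Then $Y=\X'(F)$ and $L_\sigma=\X'(F_\sigma)$, where only the ends of the segment are marked in $F_\sigma$. The intersection matrix of $\sigma$ is alternating and nonzero, so $\rho'\ge2$. By induction on the rank and Lemma \ref{bad}(2), $\nu(\X'(F))\ge a$.

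Closing up the arcs of a simplex of $\X'(F)$ along the segment gives disjoint curves with the same homology classes. This defines a retraction of $\X'(F)$ onto $\C(F)$.
\end{proof}

\subsection{Nonorientable complements.}
If $F$ is nonorientable, a superscript $\circ$ denotes the subcomplex of those $\sigma$ for which $F_\sigma$ is nonorientable. If $F$ is orientable, it has no effect.
\begin{cor}\label{conn}\
\begin{itemize}
\item[(1)] $\nu(\G^\circ(N_{g,n};p))\ge(g-1)/2$.
\item[(2)] $\nu(\C^\circ(F))\ge h(F)$.
\item[(3)] $\nu(\G^\circ(F;x,y))\ge h(F)+1$ if $x,y$ lie on different boundary components and are joined by an odd path.
\end{itemize}
\end{cor}
\begin{proof}
If $F$ is orientable, (2) follows from Proposition \ref{curves} since $\nu$ is an integer, and (3) follows from Theorem \ref{harer} and the fact that the complex is nonempty.

Let $F$ be nonorientable of genus $g$. Call $\sigma$ bad if the sum of its classes is dual to $w_1(F)$. By Lemma \ref{rank}, a nonseparating system has at most one bad face, and it has none exactly when its complement is nonorientable. So $L_\sigma$ is the whole link of $\sigma$, which is a complex on the orientable surface $F_\sigma$. In the three cases Lemma \ref{rank} gives $\nu(L_\sigma)\ge\frac12\rk F_\sigma\ge a-|\sigma|+1$, with $a=(g-1)/2$, $a=g/2-1$ and $a=g/2$ respectively. Apply Lemma \ref{bad}(2), and note that $\lceil g/2\rceil=h(F)+1$.
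\end{proof}

\section{Proof of Theorem \ref{mainA}}\label{sec_mainA}
In this section $(\Lambda,s)$ is either $(\Z,3)$ or $(\Z[\frac12],\frac52)$. The surface $F$ is nonorientable of genus $g$, and $F^+$ is obtained by gluing a M\"obius band to an interval in a boundary component $\partial_0F$. The other boundary components are called {\it holes}, and $\widehat F$ is $F$ with its holes capped by discs.

\subsection{Coefficients.}
A {\it coefficient system} $V$ on $F$ is a $\Lambda\M(F)$-module together with an equivariant map to a $\Lambda\M(F^+)$-module. We write $\R_k(F;V)$ for the relative homology of $\M(F)\to\M(F^+)$ with these coefficients.

Let $\widetilde F$ be the orientation double cover, and let $\tilde*$ be the preimage of an endpoint $*$ of the gluing interval. The modules
\[H(F)=H_1(\widetilde F,\tilde*;\Lambda),\qquad H'(F)=H_1(\widetilde F;\Lambda),\]
together with the same modules for $F^+$, are coefficient systems. We say that $V$ has {\it degree $\le e$} if it has a finite filtration with quotients of the form $H(\widehat F)^{\otimes i}$, $0\le i\le e$. Only the zero system has degree $\le-1$. Degrees add under tensor products. The system $H(F)$ has degree $\le1$, because the kernel of $H(F)\to H(\widehat F)$ is freely generated by the lifts of the holes.

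Fix $p\in\partial_0F$ outside the gluing interval, and let $\sigma$ be a nonempty simplex of $\G^\circ(F;p)$. We have $(F^+)_\sigma=(F_\sigma)^+$, so coefficient systems can be restricted to $F_\sigma$.
\begin{lemma}\label{restr}
Restriction to $F_\sigma$ preserves the property of having degree $\le e$. The restriction of $H'(F)$ has degree $\le1$.
\end{lemma}
\begin{proof}
Intersection with the lifts of the loops of $\sigma$ gives an exact sequence
\begin{equation}\label{cutseq}
0\to H(F_\sigma)\to H(F)\to\Lambda^{2|\sigma|}\to0
\end{equation}
with trivial action on the last term. Applied to $\widehat F$, it proves the first assertion.

A loop of $\sigma$, joined to $*$ along $\partial_0F$, lifts to an element $v\in H(F)$ fixed by $\M(F_\sigma)$ and $\M(F^+_\sigma)$. The loop is one-sided, so $H(F)=H'(F)\oplus\Lambda v$. A parallel copy crosses the loop once, so the image of $v$ in $\Lambda^{2|\sigma|}$ has a coordinate $\pm1$. Hence $H'(F)\cong H(F)/\Lambda v$ contains $H(F_\sigma)$ with quotient $\Lambda^{2|\sigma|-1}$.
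\end{proof}

\subsection{The spectral sequence.}
Number the loops of a simplex $\sigma$ of $\G^\circ(F;p)$ in the order of their left ends. Reading off the ends at $p$ gives a word such as $1212$, the {\it pattern} of $\sigma$. It determines the intersection matrix: the diagonal entries are $1$, and two loops have intersection number $1$ exactly when their ends alternate. If $|\sigma|=j\ge1$, then $F_\sigma$ has genus $g-2j+\rho'\ge g-2j+1$.

By the classification of surfaces, a pattern occurs if and only if $g-2j+\rho'\ge1$, and the simplices with a given pattern form one orbit. Here we use that $F_\sigma$ is nonorientable, so that every homeomorphism of its boundary extends over it. The stabiliser of $\sigma$ is $\M(F_\sigma)$.

Suppose that $g\ge2k+2$. Consider the cone of the map from the equivariant chains of $C(\G^\circ(F;p))$ to those of $C(\G^\circ(F^+;p))$, with coefficients in $V$. By Corollary \ref{conn}(1) it has no homology in degree $k$. Filtering by the number of vertices gives a spectral sequence with
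\begin{equation}\label{ss}
E^1_{j,q}=\bigoplus_{|\sigma|=j}\R_q(F_\sigma;V)\quad\textrm{for }0\le j\le k+1,\qquad E^\infty_{0,k}=0,
\end{equation}
where the sum has one term for each pattern. Thus $\R_k(F;V)=E^1_{0,k}$ is killed by the differentials from $E^j_{j,k+1-j}$ for $1\le j\le k+1$.

\subsection{The induction.}
Theorem \ref{mainA} is the case $V=\Lambda$ of part (1) of the following.
\begin{prop}\label{vanish}
Let $k,e\ge0$ and let $V$ have degree $\le e$.
\begin{itemize}
\item[(1)] $\R_k(F;V)=0$ for $g\ge sk+e+1$.
\item[(2)] $\R_k(F;V\otimes H'(F))=0$ for $g\ge sk+e+3$.
\item[(3)] For $V=H(\widehat F)^{\otimes e}$ and $g\ge sk+e+3$, the capping map $\R_{k+1}(F;V)\to\R_{k+1}(\widehat F;V)$ is an isomorphism.
\end{itemize}
\end{prop}
\begin{proof}
Note that capping is always an isomorphism on $\R_0$. We first assume (1) in degrees $\le k$, for all $e$, and deduce (2) and (3).

For (2) use (\ref{ss}). By Lemma \ref{restr} the restricted system has degree $\le e+1$. For $j\ge1$ we have $g-2j+1\ge s(k+1-j)+e+2$, so all the terms $E^1_{j,k+1-j}$ vanish.

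For (3) cap the holes one at a time. If $F'$ is obtained from $F$ by capping one hole, there is a Birman exact sequence \cite{Bi}
\[1\to\pi\to\M(F)\to\M(F')\to1,\]
where $\pi\cong\Z\times\pi_1(\widetilde{F'})$ is the fundamental group of the frame bundle of $F'$. It maps to the same sequence for $F^+$. The system $H_1(\pi;\Lambda)$ is an extension of $H'(F')$ by $\Lambda$, we have $H_2(\pi;\Lambda)\cong H'(F')$, and the higher homology is zero. By (1) and (2), $\R_q(F';V\otimes H_i(\pi;\Lambda))=0$ for $i\ge1$ and $q\le k$. The relative Hochschild--Serre spectral sequence gives (3).

We now prove (1) by induction on $k$, and for fixed $k$ by induction on $e$. We may assume that $V=H(\widehat F)^{\otimes e}$. The case $k=e=0$ is trivial. In every other case $g\ge2k+2$, and we examine the columns of (\ref{ss}).

\medskip
{\bf Step 1: the differential $E^1_{1,k}\to E^1_{0,k}$ is zero.}
For a vertex $\sigma$, the surface $F$ is a boundary sum of $F_\sigma$ and a M\"obius band. So the restriction of $V$ is the direct sum of $V_0=H(\widehat{F_\sigma})^{\otimes e}$ and a system of degree $\le e-1$. The second summand has trivial $\R_k$ by induction on $e$.

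To $V_0$ we apply Lemma \ref{conj}, with $u$ the transposition of the two crosscaps of $F^+$ outside $F_\sigma$. The image consists of classes $y\times u$ with $y\in H_{k-1}(\M(F_\sigma);V_0)$, and we are done if $k=0$. If $k\ge1$, write $F_\sigma=F_0^+$. Since $g-2\ge s(k-1)+e+1$, the class $y$ comes from $F_0$. A braid of the three crosscaps outside $F_0$ conjugates $u$ to a transposition supported in $F$, and it is the identity on $F_0$. So $y\times u$ comes from $\M(F)$ and is zero in $\R_k(F;V)$.

\medskip
{\bf Step 2: all patterns other than $1212$.}
For $j\ge3$ we have $s(j-1)\ge2j-1$, so $E^1_{j,k+1-j}=0$ by induction. For the patterns $1122$ and $1221$ the genus of $F_\sigma$ is $g-2$, so their terms in $E^1_{2,k-1}$ vanish too.

\medskip
{\bf Step 3: the pattern $1212$.}
Here $k\ge1$. If $\sigma$ has this pattern, then $\rho'=1$, and $F_\sigma$ has genus $g-3$ and one new hole. For $s=3$ its term vanishes by induction, and the proof is complete. We show that, for both values of $s$, the cokernel of $d^1$ in this term is a quotient of $T/2T$, where
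\[T=\R_{k-1}(N_{g-3,1};H(N_{g-3,1})^{\otimes e}).\]
This will complete the proof for $\Lambda=\Z[\frac12]$.

Let $\tau$ have the pattern $121323$. Then $\rho'=3$, and $F_\tau$ has genus $g-3$ and no new hole. Omitting the second loop gives the pattern $1122$, whose term is zero. Omitting the first or the third loop gives $1212$, and these two faces have the same sign. So on the term of $\tau$ the differential $d^1$ is the sum of the maps induced by two embeddings $F_\tau\to F_\sigma$.

Each of these embeddings adds a band which creates the new hole. After all holes are capped, it becomes isotopic to a homeomorphism fixing the gluing interval. Two such homeomorphisms differ by a mapping class, so they induce the same map on relative homology.

Put $V_\sigma=H((\widehat F)_\sigma)^{\otimes e}$ and $V_\tau=H((\widehat F)_\tau)^{\otimes e}$. By (\ref{cutseq}) these are subsystems of the restrictions of $V$, and $d^1$ lifts to a map
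\[\delta\colon\R_{k-1}(F_\tau;V_\tau)\to\R_{k-1}(F_\sigma;V_\sigma).\]
Both $V/V_\sigma$ and the kernel of $V_\sigma\to H(\widehat{F_\sigma})^{\otimes e}$ have degree $\le e-1$. They have trivial $\R_{k-1}$, because $g-3\ge s(k-1)+e$. In particular the target of $\delta$ maps onto $\R_{k-1}(F_\sigma;V)$. Moreover $g-3\ge s(k-2)+e+3$, since $2s\ge5$. By (3), capping identifies the source of $\delta$ with $T$ and embeds its target in $T$. By the previous paragraph, $\delta$ becomes multiplication by $2$, and each of its two summands becomes the identity. So its cokernel is $T/2T$.
\end{proof}

\begin{cor}\label{upper}
For $k\ge1$ we have $\R_k(3k,n)\cong\R_k(3k,1)$. For $k\ge2$ this group is a quotient of $\R_{k-1}(3k-3,1)$.
\end{cor}
\begin{proof}
The first assertion is Proposition \ref{vanish}(3). For the second take $s=3$, $V=\Z$ and $g=3k\ge2k+2$ in (\ref{ss}). Steps 1 and 2 remain valid, since $g-2\ge3(k-1)+1$, and $g-2j+1\ge3(k+1-j)+1$ for $j\ge3$. Also $E^1_{1,k-1}=0$. Hence $d^2$ maps a quotient of the term of $1212$ onto $\R_k(3k,1)$. This term is $\R_{k-1}(3k-3,2)\cong\R_{k-1}(3k-3,1)$.
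\end{proof}

\section{Splitting off orientable subsurfaces}\label{sec_split}
\subsection{The splitting complex.}
Let $F$ be a connected surface other than a disc. Fix two points on a boundary component $\partial_0F$, dividing it into a left and a right half. Suppose that the holes of $F$ are partitioned into {\it parts}, and that a collar of each hole is oriented. A connected subsurface is {\it coherent} if it is orientable and, for each part it contains, one of its orientations agrees with those of all holes in that part. If $F$ is orientable, we assume that it is coherent.

A {\it cut} is an arc between the two points which separates $F$ into a left and a right side, such that neither side is a disc, every part lies in one side, and the left side is coherent. Let $\cS(F)$ be the complex of systems of cuts. A simplex divides $F$ into a row of {\it pieces}, of which only the last can be nonorientable. Hence $h(F)$ is the sum of the values of $h$ on the pieces. Put $\varepsilon=1$ if $F$ is orientable and $\varepsilon=0$ otherwise.
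\begin{theorem}\label{split}
We have $\nu(\cS(F))\ge h(F)-\varepsilon$. If $F$ has a hole, then $\nu(\cS(F))\ge h(F)-\varepsilon+1$.
\end{theorem}
For $F=S_{h,1}$ this is proved in \cite{GKRW}. The use of parts follows \cite{Lo}.
\begin{proof}
We use induction on $\rk F$, and for fixed rank on the number of holes. Put $h=h(F)$.

\medskip
{\bf Case 1: there are no holes.}
Let $D\subset C(\cS(F))\otimes C(\C^\circ(F))$ be spanned by the pairs $(\tau,\sigma)$ of disjoint systems, either of which may be empty. For fixed $\tau$, the possible $\sigma$ form the join of the complexes $\C^\circ$ of the pieces. Filtering by $|\tau|$ and using Corollary \ref{conn}(2), we get $\nu(D)\ge h$.

For fixed $\sigma\ne\emptyset$, the possible $\tau$ form $\cS(F_\sigma)$. Here each curve of $\sigma$ gives a part with two holes, oriented by an orientation of its annular neighbourhood. As $h(F_\sigma)=h-|\sigma|$, induction gives $\nu(\cS(F_\sigma))+|\sigma|\ge h-\varepsilon+1$. The pairs with $\sigma=\emptyset$ span the subcomplex $C(\cS(F))$ of $D$. Filtering the quotient by $|\sigma|$, we see that it has $\nu\ge h-\varepsilon+1$. Hence $\nu(\cS(F))\ge h-\varepsilon$.

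\medskip
{\bf Case 2: some part is a single hole $z$.}
Let $F'$ be obtained by capping $z$. If $F'$ is a disc there is nothing to prove. Otherwise call a cut {\it special} if one of its sides is an annulus containing $z$. Special cuts exist, no two of them are adjacent, and the link of each is isomorphic to $\cS(F')$. Let $\cS_0$ be spanned by the other cuts.

Given a special cut, choose an arc $\alpha$ in its annulus from $z$ to $\partial_0F$. Its link consists of the simplices of $\cS_0$ disjoint from $\alpha$. Pushing the first crossing on $\alpha$ over $z$ replaces a vertex of $\cS_0$ by a disjoint vertex of $\cS_0$, with the same image in $\cS(F')$ and with fewer crossings. By the surgery flow, the inclusion of the link in $\cS_0$ is a homotopy equivalence. So the union of $\cS_0$ and the star of one special cut is contractible, and $\cS(F)$ is homotopy equivalent to a wedge of suspensions of $\cS(F')$. Thus $\nu(\cS(F))\ge\nu(\cS(F'))+1\ge h-\varepsilon+1$.

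\medskip
{\bf Case 3: some part contains two holes.}
Mark points $x,y$ on them. Give $x$ the orientation of its hole and $y$ the orientation opposite to that of its hole. Then a path is admissible if the orientations of the two holes agree along it, and such paths exist. Define $D$ as in Case 1, with $\G^\circ(F;x,y)$ in place of $\C^\circ(F)$.

Fix $\sigma\ne\emptyset$. The orientations of the two holes extend over a regular neighbourhood of their union with $\sigma$. In $F_\sigma$ the two holes are replaced by the other boundary curves of this neighbourhood. We give these the induced orientations and put them in the same part. The possible $\tau$ then form $\cS(F_\sigma)$. By Lemma \ref{rank}(2) we have $h(F_\sigma)\ge h-|\sigma|+1$. The surface $F_\sigma$ has smaller rank than $F$, or equal rank and fewer holes. By induction, $D/C(\cS(F))$ has $\nu\ge h-\varepsilon+2$.

It remains to show that $\nu(D)\ge h+1$. For a pair $(\tau,\sigma)$ let $I$ be the piece containing $x$ and $y$. The differential either preserves or enlarges $I$, so we may filter $D$ by $\dim H_1(I;\F)$. Let $F_l$ and $F_r$ be the subsurfaces to the left and right of $I$. The summand of the associated graded complex which belongs to $I$ is
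\[D_l\otimes C(\G^\circ(I;x,y))\otimes D_r.\]
Here $D_l=\Z$ if $I$ is the first piece, and otherwise $D_l$ is $C(\cS(F_l))$ shifted up by one; similarly for $D_r$. Induction gives $\nu(D_l)\ge h(F_l)$ and $\nu(D_r)\ge h(F_r)$, where $h(\emptyset)=0$. By Corollary \ref{conn}(3) the middle factor has $\nu\ge h(I)+1$. These bounds add up to $h+1$.
\end{proof}

\subsection{The nonorientable groups as a module.}
For a word in the letters $t$ and $c$, take a row of unit squares, with a handle in the square of each $t$ and a crosscap in the square of each $c$. The words are the objects of a groupoid. Its morphisms are the isotopy classes of homeomorphisms between these surfaces which respect the four sides of the boundary rectangle. Juxtaposition is a strictly associative product, so the normalised chains on the nerve form a differential graded (dg) algebra.

Let $A=\bigoplus_{h\ge0}A_h$ be the subalgebra of the words $t^h$. Then $A_0=\Z$ and $H_*(A_h)=H_*(\Gamma_h)$. The words containing $c$ give a left dg $A$-module $M=\bigoplus_{g\ge1}M_g$, with $H_*(M_g)=H_*(\M(N_{g,1}))$. We give $A_h$ the {\it weight} $h$, and $M_g$ the weight $h(N_{g,1})$.
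\begin{cor}\label{tor}
In weight $h$, the groups $\Tor^A_d(\Z,\Z)$ and $\Tor^A_d(\Z,M)$ vanish for $d<h$.
\end{cor}
\begin{proof}
The orbits of $\M(N_{g,1})$ on simplices of $\cS(N_{g,1})$ with $j$ vertices are indexed by the genera $h_1,\dots,h_j,g'\ge1$ of the pieces. The stabiliser of such a simplex is $\Gamma_{h_1}\times\dots\times\Gamma_{h_j}\times\M(N_{g',1})$, and omitting a cut multiplies two adjacent factors. As in \cite{GKRW}, it follows that the bar complex
\[\bigoplus A_{h_1}\otimes\dots\otimes A_{h_j}\otimes M_{g'}\]
computes the equivariant homology of $C(\cS(N_{g,1}))$. The same holds for the bar complex of $A$ and $C(\cS(S_{h,1}))$, with a shift of degree by one. Now apply Theorem \ref{split}.
\end{proof}
\begin{lemma}\label{tnull}
Let $F$ be the surface of a word. Left multiplication by $t$ induces the zero map $H_*(\M(Ft),\M(F))\to H_*(\M(tFt),\M(tF))$, for any constant coefficients.
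\end{lemma}
\begin{proof}
Shrink $F$ towards the bottom side of the rectangle, so that its complement in $tFt$ is a copy of $S_{2,1}$. Lemma \ref{conj} applies with an element $u\in\Gamma_2$ taking the right handle to the left one. The class $y\times u$ depends only on the class of $u$ in $H_1(\Gamma_2)$. By Theorem \ref{known}(2) we may replace $u$ by a power of a Dehn twist in the left handle. Then $y\times u$ comes from $\M(tF)$.
\end{proof}

\section{The algebra of orientable surfaces}\label{sec_alg}
From now on we replace $A$ by its cobar-bar resolution, and restrict modules to it. This changes neither homology nor $\Tor$. So $A$ is the tensor algebra on a free bigraded abelian group $U=\bigoplus_{h\ge1}U_h$, and $t\in U_1$ is a basis element of degree $0$. Let $\bar A$ be the ideal of elements of positive weight. We regard $U=\bar A/\bar A^2$ as a chain complex. It is the reduced bar complex shifted down by one, so Corollary \ref{tor} gives
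\begin{equation}\label{cells}
H_d(U_h)=0\quad\textrm{for }d<h-1.
\end{equation}
Put $J=\bar A/At$, so that $H_*(J_h)=H_*(\Gamma_h,\Gamma_{h-1})$. Since $\bar A^2=U\otimes\bar A$, for $h\ge2$ we have exact sequences of complexes
\begin{gather}
0\to A_{h-1}t\to(\bar A^2)_h\to(U\otimes J)_h\to0,\label{seq1}\\
0\to(U\otimes J)_h\to J_h\to U_h\to0.\label{seq2}
\end{gather}
The complex $(U\otimes J)_h$ has an increasing filtration by the weight $i$ of the first factor. Its quotients are the ordinary tensor products $U_i\otimes J_{h-i}$.
\begin{lemma}\label{decomp}\
\begin{itemize}
\item[(1)] $H_1(U_2)=0$, and $H_2(U_3)\cong\Z$ is generated by the image of $\mu$.
\item[(2)] $H_2((U\otimes J)_4;\Q)$ is spanned by $t\lambda$.
\item[(3)] $H_4((U\otimes J)_6;\Q)$ is spanned by $t\otimes H_4(J_5;\Q)$ and $\lambda^2$.
\end{itemize}
\end{lemma}
\begin{proof}
By Theorem \ref{known}(1), $\nu(J_h)$ is at least $1,2,2,3,4$ for $h=1,\dots,5$. So (\ref{seq2}) gives $H_1(U_2)=0$. Together with (\ref{cells}), this shows that $\nu(U_i)$ is at least $0,2,2,3,4$ for $i=1,\dots,5$. Also $H_0(U_1)$ is generated by $t$.

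Hence $H_1((U\otimes J)_3)=0$, and $H_2((U\otimes J)_3)$ is generated by $t\otimes H_2(J_2)$. The latter maps to zero in $H_2(J_3)$ by Lemma \ref{tnull}. By (\ref{seq2}) we get $H_2(J_3)\cong H_2(U_3)$, which proves (1). In (2) only the quotient with $i=1$ contributes. In (3) only $i=1$ and $i=3$ contribute, and the cycle $\lambda^2$ represents a generator of $H_2(U_3;\Q)\otimes H_2(J_3;\Q)$.
\end{proof}
Give the polynomial ring $\Z[t,m]$ the zero differential, where $t$ has weight $1$ and degree $0$, and $m$ has weight $3$ and degree $2$.
\begin{prop}\label{phi}
There is a map of bigraded dg algebras $\varphi\colon A\to\Z[t,m]$ with $\varphi(t)=t$, such that the induced map $J\to\Z[m]$ takes $\mu$ to $m$.
\end{prop}
\begin{proof}
In degree $0$ we use the augmentations $A_h\to\Z t^h$. In positive degrees we proceed by induction on the weight $h$. The values in smaller weights determine a chain map on $(\bar A^2)_h$. Its coefficient of $t^{h-3j}m^j$ is an integral cocycle of degree $2j$, which has to be extended to $A_h$. The obstruction lies in $H^{2j+1}(U_h;\Z)$. For $j\ge1$ and $h\ge3j$, this group is zero by (\ref{cells}) unless $(h,j)$ is $(3,1)$, $(4,1)$ or $(6,2)$.

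For $(3,1)$ the given cocycle is zero. By Lemma \ref{decomp}(1) we can extend it by a cocycle of $U_3$ with value $1$ on $\mu$.

In the other two cases $H_{2j}(U_h)=0$. So it suffices to show that the cocycle vanishes on the kernel of $H_{2j}((\bar A^2)_h)\to H_{2j}(A_h)$. Its values are integers, so this can be checked rationally.

For $(4,1)$, the group $H_2((\bar A^2)_4;\Q)$ is spanned by $t\lambda$ and $\lambda t$, by (\ref{seq1}) and Lemma \ref{decomp}(2). Evaluating $\kappa_1$, we see that the kernel consists of multiples of $t\lambda-\lambda t$. On this class $\varphi$ vanishes, because $\Z[t,m]$ is commutative.

For $(6,2)$, the coefficient of $m^2$ vanishes on $A_5t$ and on $tA_5$. So it is a cocycle of $(U\otimes J)_6$ which vanishes on $t\otimes H_4(J_5;\Q)$. By Lemmas \ref{decomp}(3) and \ref{tnull} and by (\ref{lambda2}), these classes form the whole kernel of $H_4((U\otimes J)_6;\Q)\to H_4(J_6;\Q)$. So the obstruction is zero.
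\end{proof}

\section{Proof of Theorem \ref{mainB}}\label{sec_mainB}
By Lemma \ref{base}(1) and Corollary \ref{upper}, it suffices to prove that $\R_{2j}(6j,1)\neq0$ for all $j\ge1$. Since $\R_{2j-1}(6j,1)=0$, this can be checked with coefficients in $\F$. For the rest of the paper all complexes are reduced modulo $2$. We put $P=\F[t,m]$ and let $A$ act on it through $\varphi$.

Write $M=M^{ev}\oplus M^{od}$ according to the parity of the genus. We replace these modules by their bar resolutions. Each of them then has the form $A\otimes W$, where the quotient complex $W$ computes $\Tor^A(\F,-)$. Right multiplications by $c$ and $t$ give $A$-linear maps $R_c$ and $R_t$. The surfaces of the words $ccc$ and $tc$ are homeomorphic, so there is an $A$-linear homotopy
\begin{equation}\label{dyck}
R_c\circ R_c\circ R_c\simeq R_c\circ R_t.
\end{equation}
Let $x\in M_1$ be a point, and put $x'=R_c(x)\in M_2$. Both have weight $0$.

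We shall use three mapping cones, each graded by the weight of the target:
\begin{itemize}
\item $E$, the cone of $R_t\colon A\to A$;
\item $K$, the cone of $R_t\colon M^{ev}\to M^{ev}$;
\item $Q$, the cone of $R_c\colon M^{ev}\to M^{od}$.
\end{itemize}
Our goal is to show that $H_{2j}(Q_{3j})\ne0$. The module $E$ is quasi-isomorphic to $A/At$. It is free on $1$ and an element $r$ of weight $1$ and degree $1$ with $dr=t$. So an $A$-linear chain map out of $E$ is given by a cycle $y$ and a chain with boundary $ty$. Since $H_0(K_1)=H_0(Q_1)=0$, there are maps $E\to K$ and $E\to Q$ which take $1$ to $x'$ and to $x$ respectively.

\subsection{A detecting map.}
\begin{lemma}\label{psibar}
There is an $A$-linear chain map $\bar\psi\colon K\to P/(t)=\F[m]$ with $\bar\psi(x')=1$.
\end{lemma}
\begin{proof}
Write $K=A\otimes W$. By Corollary \ref{tor}, $H_d(W_h)=0$ for $d<h$. In weight $0$ we take the augmentation, and then we extend one weight at a time, as in Proposition \ref{phi}. The obstructions lie in $H^{2j+1}(W_{3j})$, and these groups vanish for $j\ge2$. For $j=1$ we must show that $\bar\psi$, which is already defined on $(\bar AK)_3=(U\otimes K)_3$, vanishes on the kernel of
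\begin{equation}\label{ker}
H_2((U\otimes K)_3)\to H_2(K_3)=H_2(\M(N_{8,1}),\M(N_{6,1});\F).
\end{equation}

The map $E\to K$ takes $E_3$ into $(\bar AK)_3$. Let $\zeta\in H_2((U\otimes K)_3)$ be the image of $\mu$. Then $\bar\psi(\zeta)=m$, whereas $\bar\psi$ vanishes on $t\otimes H_2(K_2)$.

Filter $(U\otimes K)_3$ with quotients $U_i\otimes K_{3-i}$. We have $H_0(K_0)=\F$ and $H_0(K_1)=0$, and $H_0(K_2)=H_1(K_2)=0$ by Lemma \ref{base}(3). By Lemma \ref{decomp}(1), the contributions to $H_2$ are $t\otimes H_2(K_2)$ for $i=1$, nothing for $i=2$, and one copy of $\F$ for $i=3$. So the source of (\ref{ker}) is spanned by $t\otimes H_2(K_2)$ and $\zeta$.

The first of these maps to zero by Lemma \ref{tnull}. The boundary of the image of $\zeta$ is $(\partial\mu)x'\in H_1(\M(N_{6,1});\F)$. By Theorem \ref{known}(2) this is the class of a Dehn twist in a handle of the surface $ttcc$, which is nonzero by Lemma \ref{base}(2). So the kernel of (\ref{ker}) is spanned by $t\otimes H_2(K_2)$, and $\bar\psi$ vanishes on it.
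\end{proof}

Put $C^{ev}=P\otimes_AM^{ev}$ and $C^{od}=P\otimes_AM^{od}$. The maps $R_c$ and $R_t$ induce $P$-linear maps of these complexes.
\begin{lemma}\label{psi}
There is a $P$-linear map $\psi\colon H_*(C^{ev})\to P$ such that $\psi(x')=1$ and the image of $\psi\circ R_t$ lies in the ideal $(t)$.
\end{lemma}
\begin{proof}
Write $M^{ev}=A\otimes W'$. We lift the composition $M^{ev}\to K\to P/(t)$ to an $A$-linear chain map $M^{ev}\to P$, one weight at a time. In degree $0$ we use the augmentations. The coefficient of $m^j$ in weight $3j$ is prescribed by $\bar\psi$. For $j\ge1$ and $h>3j$, the obstruction to defining the coefficient of $t^{h-3j}m^j$ lies in $H^{2j+1}(W'_h)$, which is zero by Corollary \ref{tor}.

The lift extends to a $P$-linear chain map $C^{ev}\to P$. Its composition with $R_t$ is null-homotopic modulo $t$, because $\bar\psi$ is defined on the cone of $R_t$.
\end{proof}

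\subsection{From handles to crosscaps.}
\begin{lemma}\label{nonzero}
For every $j\ge0$ the class $m^j\otimes x$ is nonzero in $H_*(P\otimes_AQ)$.
\end{lemma}
\begin{proof}
Left multiplication by $t$ preserves degrees and raises weights. By Theorem \ref{mainA}(1), every element of $H_*(Q)$ is therefore killed by a power of $t$. The class $t$ is central in $H_*(A)$, so the same is true of every element of $\Tor^{H_*(A)}(P,H_*(Q))$. By the Eilenberg--Moore spectral sequence, whose filtration is finite in each weight, it is also true of $H_*(P\otimes_AQ)$. Since $P\otimes_AQ$ is the cone of $R_c\colon C^{ev}\to C^{od}$, every element of the kernel of $R_c$ on $H_*(C^{ev})$ is killed by a power of $t$. As $P$ is a domain, $\psi$ vanishes on this kernel.

Suppose that $m^j\otimes x$ is zero in the homology of the cone. Then $m^j\otimes x=R_c(w)$ for some $w\in H_*(C^{ev})$. By (\ref{dyck}), the class $R_cR_c(w)-R_t(w)$ lies in the kernel of $R_c$. Hence
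\[m^j=\psi(m^j\otimes x')=\psi(R_cR_c(w))=\psi(R_t(w))\in(t),\]
which is a contradiction.
\end{proof}

It remains to see that $m^j\otimes x$ comes from $H_*(Q)$. For this we use the secondary stabilisation map of \cite{GKRW}. Represent $\mu$ by a cycle of $E_3$. The cycle $t\mu$ is a boundary, since $H_2(E_4)=0$ by Theorem \ref{known}(1). So there is an $A$-linear chain map $\Phi\colon E\to E$ with $\Phi(1)=\mu$, which raises weights by $3$ and degrees by $2$.

Let $\eta\colon E\to P/(t)$ be the $A$-linear map with $\eta(1)=1$ and $\eta(r)=0$. It induces a quasi-isomorphism $P\otimes_AE\to P/(t)$. We have $\eta\Phi(1)=m$ by Proposition \ref{phi}, and $\eta\Phi(r)=0$ because this element has odd degree. Hence $\eta\Phi=m\eta$. It follows that the cycle $\Phi^j(1)\in E_{3j}$ becomes homologous to $m^j\otimes1$ in $P\otimes_AE$.

Its image under $E\to Q$ is a class in
\[H_{2j}(Q_{3j})=H_{2j}(\M(N_{6j+1,1}),\M(N_{6j,1});\F)\]
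which maps to $m^j\otimes x\in H_*(P\otimes_AQ)$. By Lemma \ref{nonzero} this class is nonzero, and Theorem \ref{mainB} is proved.\hfill$\Box$

\end{document}
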